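\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\D}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}
\title{A Computer-Free Proof that the Twisted Field Plane of Order 64\\ has no Translation Hyperoval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a computer-free proof of the theorem of Allen and Sheekey that the Generalised Twisted Field plane of order $64$ has no translation hyperoval. We exploit the fact that the associated spread is linear over $\FF_4$. Hyperovals of shears type are excluded by a counting argument, and those of non-shears type by a calculation with $2\times2$ matrices.
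\end{abstract}

\section{Introduction}

A hyperoval in a projective plane of order $q$ consists of $q+2$ points, no three collinear. It is a {\it translation hyperoval} if, for some line $\ell$, a group of elations with axis $\ell$ permutes its points off $\ell$ transitively.

Payne \cite{Payne} classified the translation hyperovals of the Desarguesian planes. Examples have also been found in other translation planes, among them Andr\'e planes \cite{Denniston} and the planes of Knuth's binary semifields \cite{DTZ}. Having found them in all translation planes of order $16$, Cherowitzo \cite{Cherowitzo} proposed the following.

\begin{conjecture}
Every translation plane of even order has a translation hyperoval.
\end{conjecture}

Allen and Sheekey \cite{AS} showed that the Generalised Twisted Field plane of order $64$ is a counterexample. Their proof, the only one we know of, rests on two MAGMA computations. The first solves a polynomial system and treats hyperovals of {\it shears type}. The second treats those of {\it non-shears type} by testing $2^{29}$ linear maps, which takes about $8.5$ hours.

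In this paper we will prove their theorem by hand. We keep their division into two types. We also keep the method of encoding a hyperoval by a determinant and comparing coefficients, which they use for the shears type and attribute to Payne. The difference is that we work over $\FF_4$ instead of $\FF_2$. A hyperoval of shears type then produces one in a second twisted field plane, and repeating this step gives a contradiction. For the non-shears type we obtain one identity for $2\times 2$ matrices, and test it on four normal forms.

\section{Definitions and Background}

In this section we fix our notation and prove two short lemmas. General facts on translation planes can be found in \cite{HP}.

\subsection{Twisted Fields and Dickson Matrices}

Let $K=\FF_{64}$ and $\FF_4=\{0,1,\w,\w^2\}$. For $y\in K$ we write $y'=y^4$, $y''=y^{16}$ and $\bar y=y^8$, so that $\bar\w=\w^2$. We also write $y_0,y_1,y_2$ for $y,y',y''$, with indices modulo $3$, and put
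\[
\Tr(y)=y_0+y_1+y_2,\qquad N_2(y)=y_0y_1+y_1y_2+y_2y_0,\qquad N(y)=y_0y_1y_2.
\]
{\it Linear} means $\FF_4$-linear. A linear map $x\mapsto a_0x+a_1x'+a_2x''$ of $K$ is identified with its {\it Dickson matrix} $(a_{k-i}^{4^i})_{i,k\in\mathbb Z/3}$. A bar acts on a matrix entrywise, and $X^\#$ is the adjugate of $X$.

Call $(\mu,\nu)$ a {\it twisted pair} if $\mu,\nu\in K^\times$ and $N(\mu)\neq N(\nu)$. Such a pair defines the maps
\[
T_y(x)=\mu y''x'+\nu y'x'',\qquad
T_y=\mat{0&\mu y_2&\nu y_1\\ \nu'y_2&0&\mu'y_0\\ \mu''y_1&\nu''y_0&0}.
\]
Albert's generalised twisted field of order $64$ \cite{Albert} is presented in \cite{AS} as $x\circ y=xy+jx^4y^{16}$, where $j^6+j+1=0$ and so $N(j)\neq 0,1$. Since $x'\circ y''=y''x'+jy'x''$, it corresponds to the pair $(1,j)$.

From the matrix we read off the following identities in $y_0,y_1,y_2$:
\begin{equation}\label{eq:adj}
\det T_y=(N(\mu)+N(\nu))N(y),\qquad T_y^\#(x)=\mu'\nu''y^2x+T^\flat_{y'y''}(x).
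\end{equation}
Here $T^\flat$ denotes the family defined by $(\nu\nu'',\mu\mu')$, which is again a twisted pair.

\subsection{Translation Hyperovals and Scattered Subspaces}

The linear subspaces $S_\infty=0\times K$ and $S_y=\{(x,T_y(x)):x\in K\}$, $y\in K$, form a spread $\D$ of $V=K^2$. Their cosets are the affine lines of the plane $\pi(\D)$. This plane is non-Desarguesian \cite{Albert}, and so all its collineations fix the line at infinity $\ell_\infty$ \cite{HP}.

An $\FF_2$-subspace $U$ of $V$ is {\it scattered} if $|U\cap S|\leq2$ for all $S\in\D$. The next lemma is well known (see \cite[Section 4.1]{Lavrauw}); we include the proof.

\begin{lemma}\label{lem:scat}
If $\pi(\D)$ has a translation hyperoval, then there is a scattered subspace $U$ with $|U|=64$.
\end{lemma}

\begin{proof}
Elations with axis $\ell\ne\ell_\infty$ fix $\ell_\infty$, so they all have centre $\ell\cap\ell_\infty$ and their orbits are collinear. Hence the axis of the hyperoval is $\ell_\infty$, and its affine points form a coset of an additive subgroup $U$. Then $|U|$ is a power of $2$ between $64$ and $66$. As no three of the points are collinear, $U$ is scattered.
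\end{proof}

Such a $U$ meets $63$ elements of $\D$ nontrivially, and {\it misses} the other two. It is of {\it shears type} if it misses $S_\infty$, and of {\it non-shears type} otherwise. Since $u$ and $\w u$ always lie in the same element of $\D$, we have
\begin{equation}\label{eq:baer}
U\cap\w U=0,\qquad V=U\oplus\w U.
\end{equation}

\subsection{Comparing Coefficients}

The $64$ squarefree monomials in $y_0,y_1,y_2,\bar y_0,\bar y_1,\bar y_2$ are the functions $1,y,\dots,y^{63}$. Thus every function $K\to K$ has a unique {\it reduced form}, a linear combination of these monomials. The indicator function of $0$ has reduced form $1+N(y)\overline{N(y)}$. A monomial has {\it bidegree} $(a,b)$ if it has degree $a$ in the $y_i$ and degree $b$ in the $\bar y_i$.

\begin{lemma}\label{lem:red}
Let $P$ be a linear combination of products $\phi\bar\psi$, where each of $\phi,\psi$ is either $y_0y_1y_2$ or a monomial of degree at most $2$ in $y_0,y_1,y_2$. Let $a,b\geq1$ and $a+b\geq3$. Then passing to the reduced form does not change the coefficients of the squarefree monomials of bidegree $(a,b)$, apart from the contributions
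\[
y_i^2\,\bar y_0\bar y_1\bar y_2= y_{i+1}\bar y_i\bar y_{i+1},\qquad
\bar y_i^2\,y_0y_1y_2=\bar y_{i+1}y_iy_{i+1}.
\]
\end{lemma}

\begin{proof}
We have $y_i^2=\bar y_{i+2}$ and $\bar y_i^2=y_{i+2}$. Hence $y_i^2\bar y_k^2$ reduces to bidegree $(1,1)$. For $\psi$ squarefree, $y_i^2\bar\psi$ reduces to bidegree $(0,\deg\psi+1)$ if $y_{i+2}\nmid\psi$, and to $y_{i+1}\bar\psi/\bar y_{i+2}$ otherwise. The products $\phi\bar y_i^2$ are treated in the same way.
\end{proof}

\section{Non-Existence in the Twisted Field Plane of Order $64$}

Throughout this section $\D$ is defined by a twisted pair, and $U$ is a scattered subspace with $|U|=64$. We derive a contradiction for each type in turn.

\subsection{Shears Type}

Applying a shear $(x,z)\mapsto(x,z+T_b(x))$, we may suppose that $U$ misses $S_\infty$ and $S_0$. Then $U$ is the graph of an additive map, which is the sum of a linear map $A$ and an antilinear map. The latter is injective by \eqref{eq:baer}, so it has an inverse $x\mapsto B\bar x$ with $B$ linear. The vectors of $U\cap S_y$ now correspond to the fixed vectors of $x\mapsto(T_y+A)B\bar x$.

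An antilinear map $G$ has a nonzero fixed vector exactly when $\det(I+G^2)=0$: if $G^2x=x\ne0$, then one of $x+Gx$ and $x$ is such a vector. This determinant lies in $\FF_2$, because $X\bar X$ and $\bar XX$ have the same characteristic polynomial. Hence
\begin{equation}\label{eq:shears}
\det(I+XB\bar X\bar B)=1+N(y)\overline{N(y)}\qquad\text{for all }y\in K,\text{ where }X=T_y+A.
\end{equation}
For an invertible linear map $C$, define the Hermitian form $\langle X,Y\rangle_C=\tr(XC\bar Y\bar C)$.

\begin{lemma}\label{lem:iterate}
Suppose \eqref{eq:shears} holds for $(T,A,B)$, and let $C=\bar B^{-1}$. Then $\langle T_u^\flat,T_u^\flat\rangle_C=0$ for all $u\in K$, and \eqref{eq:shears} holds for $(T^\flat,0,C)$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:shears} equals
\[
1+\langle X,X\rangle_B+\langle X^\#,X^\#\rangle_C+\det X\,\overline{\det X}.
\]
We compare coefficients using Lemma \ref{lem:red}. Bidegree $(2,3)$ shows that $\det X$ has no terms $y_iy_k$ with $i\neq k$. So only $\langle X^\#,X^\#\rangle_C$ contributes squarefree terms of bidegree $(2,2)$, and these must vanish. By \eqref{eq:adj}, this is the first claim.

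For $u\neq0$ let $G_u(x)=T_u^\flat C\bar x$. Then $G_u^2$ has trace $0$ and determinant $1$. Two distinct nonzero fixed vectors of $G_u$ would be independent over $\FF_4$. The eigenvalues of $G_u^2$ would then be $1,1,1$, giving trace $1$. So each of the $63$ maps $G_u$ fixes at most one nonzero vector. But each of the $63$ nonzero vectors is fixed by some $G_u$, because $u\mapsto T_u^\flat(z)$ is bijective for $z\ne 0$. Hence every $G_u$ fixes a nonzero vector, which is the second claim.
\end{proof}

\begin{theorem}\label{thm:shears}
There is no scattered subspace of order $64$ of shears type.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:iterate} once, and rename the resulting pair $(\mu,\nu)$. Two further applications restore $C$ and replace $(\mu,\nu)$ by $(N(\mu)\mu,N(\nu)\nu)$. We can repeat this, and $N(\nu)/N(\mu)$ generates $\FF_4^\times$. So, writing $X_y(x)=\mu y''x'$ and $Y_y(x)=\nu y'x''$, we have
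\[
\langle X_y+\rho Y_y,X_y+\rho Y_y\rangle_C=0\qquad\text{for all }\rho\in\FF_4^\times,\ y\in K.
\]
It follows that $\langle Y_y,X_y\rangle_C=0$ and $\langle X_y,X_y\rangle_C=\langle Y_y,Y_y\rangle_C$ for all $y$.

Write $C(x)=c_0x+c_1x'+c_2x''$. In the first identity, the coefficients of $y_0\bar y_0$ and $y_0\bar y_1$ give $c_0'\bar c_0''=0$ and $c_1'\bar c_2=0$. In the second, the coefficient of $y_0\bar y_0$ gives $\mu'\bar\mu'c_2''\bar c_2''=\nu''\bar\nu''c_1'\bar c_1'$. Thus $C=0$, a contradiction.
\end{proof}

\subsection{Non-shears Type}

After a shear and a substitution $y\mapsto ay$, which only changes the twisted pair, we may suppose that $U$ misses $S_0$ and $S_1$. By \eqref{eq:baer} there is an antilinear involution $*$ of $V$ whose set of fixed vectors is $U$. For $S\in\D$, the space $S\cap S^*$ is the linear span of $S\cap U$. In particular $S_\infty\cap S_\infty^*$ is one-dimensional.

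Hence $V$ has a basis $f_1^*,f_2^*,f_1,f_2,u_0,u_1$ with $u_0,u_1\in U$ and $S_\infty=\langle f_1,f_2,u_0\rangle$. In this basis $S_y$ is the column space of
\[
\mat{I&0\\ n&b\\ r&s\\ 0&1},\qquad\text{and we put}\quad M=\mat{n&b\\ r&s},\quad F=\det M,\quad Q=\det n.
\]
Here $n$ is a $2\times2$ matrix, and $M$ is an affine function of $y$. We denote the linear part of an affine function by a subscript; for example $n_y=n(y)+n(0)$, and $n_1$ is its value at $y=1$. Then $M_y$ is a matrix of $T_y\colon V/S_\infty\to S_\infty$, so $\det M_y=\sigma N(y)$ for some $\sigma\in\FF_4^\times$.

The determinant of the bases of $S_y$ and $S_y^*$ taken together is
\[
d=\det\mat{I&\bar n&\bar b\\ n&I&b\\ r&\bar r&s+\bar s}.
\]
The upper left $4\times4$ block has determinant $1+\tr(n\bar n)+Q\bar Q$, and the first block row of its adjugate is $(I+n^\#\bar n^\#,\ \bar n+\bar Qn^\#)$. Therefore
\begin{equation}\label{eq:D}
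d=D+\bar D,\qquad D=F\bar Q+rn^\#\,\overline{n^\#b}+s\tr(n\bar n)+r\bar nb+r\bar b+s.
\end{equation}
Lemma \ref{lem:red} applies to this expression. Since $d$ takes values in $\FF_2$ and is nonzero only at $y=0,1$, its reduced form is
\begin{equation}\label{eq:target}
N(y)\overline{N(y)}+N(y+1)\overline{N(y+1)}.
\end{equation}

Fix $\zeta\in K$ with $\zeta^3=\w$, so that $\zeta'=\w\zeta$ and $\bar\zeta=\zeta^{-1}$. We use the $\FF_4$-coordinates $y=t+\alpha\zeta+\beta\zeta^{-1}$, in which
\[
\Tr(y)=t,\qquad N_2(y)=t^2+\alpha\beta,\qquad N(y)=t^3+t\alpha\beta+\w\alpha^3+\w^2\beta^3.
\]
For vectors of length two let $[x,z]=x_1z_2+x_2z_1$, so that $[Xx,z]=[x,X^\#z]$.

\begin{lemma}\label{lem:normal}
We can choose the basis so that $n=Lm$, $b=Lp$ and $rx=[q,x]$ for all $x$, where $L\in\SL(2,4)$ is constant and the following hold.
\begin{itemize}
\item[(a)] $m_1=I$, $p_1=q_1=0$, $s_y=\sigma t$, and $\tr m=\sigma$.
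\item[(b)] $y\mapsto m_y$ is a bijection onto the matrices of trace zero, and
\[
\det m_y=\sigma\bigl(N_2(y)+\Tr(\gamma y^2)\bigr)=t^2+\sigma(\alpha\beta+\gamma_1\alpha^2+\gamma_2\beta^2),
\]
where $\gamma=\gamma_0+\gamma_1\zeta^{-2}+\gamma_2\zeta^2\neq0$, $\gamma_i\in\FF_4$, and $\gamma_0=1+\bar\sigma$.
\item[(c)] $\sigma N(y)=\sigma t\det m_y+[m_yq_y,p_y]$. The map $(\alpha,\beta)\mapsto p_y$ is bijective, and $q_y=gp_y$ for a constant invertible matrix $g$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparing bidegrees $(1,3)$ and $(2,3)$ in \eqref{eq:D} and \eqref{eq:target} gives, for any choice of basis,
\begin{equation}\label{eq:Q}
Q=\sigma\bigl(N_2(y)+\Tr(\gamma y^2)+\Tr(y)\bigr)+Q(0)
\end{equation}
for some $\gamma\in K$. The quadratic part of $Q$ is an entry of $M_y^\#$, so it equals $\Tr(aT_y^\#(x))$ for some nonzero $a,x\in K$. By \eqref{eq:adj} this has nonzero square terms, so $\gamma\neq0$.

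The polar form of $N_2$ has $1$ in its radical, so $\tr(n_1^\#n_y)=0$ for all $y$. Also $n_y\neq0$ for $y\neq0$, since $M_y$ is invertible. If $n_1$ had rank one, then so would $n_1^\#$, and some nonzero functional would vanish on all the vectors $T_y(x)$ for a fixed $x\neq0$. These vectors fill $K$, so $L:=n_1$ is invertible.

Rescaling $f_1$, we may assume $\det L=1$. Adding multiples of $u_0$ to $f_1,f_2$ adds an arbitrary combination of the rows of $n_y$ to $r_y$. Adding $f+f^*$ to $u_1$, with $f\in\langle f_1,f_2\rangle$, adds an arbitrary combination of the columns of $n_y$ to $b_y$. So we may assume $r_1=0$ and $b_1=0$.

Now define $m,p,q$ as in the statement. Then $y\mapsto m_y$ is injective and $\tr m_y=0$, so (b) follows from \eqref{eq:Q} and $\det m_1=1$. The coefficient of $t$ in $Q=\det m$ is $\tr m(0)$, which is therefore $\sigma$. Finally $\sigma N(y)=s_y\det m_y+[m_yq_y,p_y]$, and the terms divisible by $t^2$ give $s_y=\sigma t$. For $t=0$ and $y\neq0$ this identity shows that $p_y,q_y\neq0$, which completes (c).
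\end{proof}

For $\xi=(\xi_1,\xi_2)$, we let $\bar m_\xi,\bar p_\xi,\bar q_\xi$ be obtained from $m_y,p_y,q_y$ by conjugating the coefficients and substituting $(t,\alpha,\beta)=(0,\xi_1,\xi_2)$. These are linear in $\xi$. We also define the bilinear form
\[
\Lambda(\xi,y)=\gamma_0(\w^2\alpha\xi_1+\w\beta\xi_2)+\gamma_1(t\xi_1+\alpha\xi_2)+\gamma_2(t\xi_2+\beta\xi_1).
\]
The next lemma is the identity on which the rest of the proof is based.

\begin{lemma}\label{lem:key}
There is a linear form $\kappa$ such that, for every $\xi$, all partial derivatives of
\[
\Psi_\xi=\kappa(\xi)Q+[mq,L^{-1}\bar p_\xi]+[\bar L\bar q_\xi,m^\#p]+\bar\sigma\tr(m\bar L\bar m_\xi L)+\Lambda(\xi,y),
\]
as a polynomial in $t,\alpha,\beta$, are zero.
\end{lemma}

\begin{proof}
Let $\xi\in\FF_4^2$ and $\eta=\bar\xi_1\zeta+\bar\xi_2\zeta^{-1}$, so that $\Tr(\eta)=0$. Let $\partial$ be the operator which treats the $y_i$ as constants, sends $\bar y_i\bar y_k$ to $\bar\eta_i+\bar\eta_k$ for $i\neq k$, and sends all other monomials in the $\bar y_i$ to zero. For affine functions $\phi,\psi$ we have $\partial(\bar\phi\bar\psi)=\overline{\phi_1\psi_\eta+\phi_\eta\psi_1}$. Hence Lemma \ref{lem:normal} gives
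\[
\partial\bar Q=0,\quad \partial(\overline{mq})=\bar q_\xi,\quad \partial(\overline{m^\#p})=\bar p_\xi,\quad \partial(\overline{sm})=\bar\sigma\bar m_\xi,\quad \partial(\overline{br})=0.
\]
The second term of $D$ is $[mq,L^{-1}\overline{m^\#p}]$, and the third is $s\tr(Lm\bar L\bar m)$. So with $\kappa(\xi)=\partial\bar F$ we obtain $\partial d=\Psi_\xi+\Lambda(\xi,y)$.

On the other hand, $\partial$ annihilates \eqref{eq:target}. By \eqref{eq:Q}, the coefficient of $y_i^2\bar y_0\bar y_1\bar y_2$ in $d$ is $\gamma^{4^i}$. So by Lemma \ref{lem:red}, the squarefree non-constant part of $\partial d$ is
\[
\partial\sum_i\gamma^{4^i}y_{i+1}\bar y_i\bar y_{i+1}=\Tr(\gamma\bar\eta''y')=\Lambda(\xi,y).
\]
For the last equality, expand $\bar\eta''=\w\xi_1\zeta^{-1}+\w^2\xi_2\zeta$ and $y'=t+\w\alpha\zeta+\w^2\beta\zeta^{-1}$. Thus $\Psi_\xi$ is a linear combination of $1,y_0^2,y_1^2,y_2^2$, and its derivatives vanish.
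\end{proof}

Since $\Psi_\xi$ is linear in $\xi$, the lemma also holds with $\xi$ and $(t,\alpha,\beta)$ taken over an extension of $\FF_4$. Put $w=L^{-1}\bar p_\xi$. The terms $t\alpha$ and $t\beta$ of $\Psi_\xi$ give $[gp_y,w]=[\bar L\bar gLw,p_y]$ for all $y$ and $w$, that is, $\bar L\bar gL=g^\#$. Taking determinants shows that $\det g=1$. Hence $H:=Lg$ satisfies $\bar H=H^{-1}=H^\#$, which means that
\begin{equation}\label{eq:H}
H=\mat{h&h_1\\ h_2&\bar h},\qquad h\in\FF_4,\quad h_1,h_2\in\FF_2,\quad h\bar h+h_1h_2=1.
\end{equation}
Moreover, the two brackets in $\Psi_\xi$ add up to $[mq+gm^\#p,w]$.

The constant terms of $m,p,q$ are unknown, but they can be eliminated by differentiating in a suitable direction. For a vector $v$, let $J_v$ be the map $x\mapsto[v,x]v$, and define $y(v)$ by
\[
m_{y(v)}=J_v=\mat{v_1v_2&v_1^2\\ v_2^2&v_1v_2}.
\]

\begin{lemma}\label{lem:eigen}
Let $gv=\e v$ with $0\ne v\in\FF_{16}^2$, and define $\xi$ by $\e\bar p_\xi=Hv$. Then
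\begin{equation}\label{eq:eigen}
\sigma\e(\w^2\xi_1^3+\w\xi_2^3)+\sigma\e^{-1}[p_{y(v)},v]=\Lambda(\xi,y(v)).
\end{equation}
\end{lemma}

\begin{proof}
Here $w=v$. As $m$ runs through all matrices of trace $\sigma$, there is a point at which $mv=\sigma v$, and so $m^\#v=0$. We differentiate $\Psi_\xi$ at this point in the direction $y(v)$.

The derivative of $Q$ is $\tr(m^\#J_v)=[v,m^\#v]=0$. Since $J_vv=0$, the derivative of $[mq,v]=[q,m^\#v]$ is $0$, and that of $[gm^\#p,v]=\e^{-1}[p,mv]$ is $\sigma\e^{-1}[p_{y(v)},v]$. Finally $\bar L^{-1}v=\bar gLgv=\e\bar q_\xi$, so by Lemma \ref{lem:normal}(c) the trace term contributes
\[
\bar\sigma[v,\bar L\bar m_\xi Lv]=\bar\sigma\e[\bar q_\xi,\bar m_\xi\bar p_\xi]=\sigma\e(\w^2\xi_1^3+\w\xi_2^3).\qedhere
\]
\end{proof}

It remains to list the possible linear parts.

\begin{lemma}\label{lem:four}
We may assume that $m_y=tI+\left(\begin{smallmatrix}m_{11}&m_{12}\\ m_{21}&m_{11}\end{smallmatrix}\right)$, $p_y$ and $g$ are given by one of the following rows.
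\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|ccc|c|c}
&(\sigma,\gamma_1,\gamma_2)&m_{11}&m_{12}&m_{21}&p_y&g\\ \hline
\mathrm{I}&(1,1,0)&\beta&\w\alpha+\w^2\beta&\w^2\alpha+\w\beta&(\w^2\beta,\ \alpha)&\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\\
\mathrm{II}&(1,1,1)&0&\w\alpha+\w^2\beta&\w^2\alpha+\w\beta&(\beta,\ \alpha+\beta)&\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\\
\mathrm{III}&(\w^2,\w^2,\w^2)&\alpha+\w^2\beta&\w\alpha&\w\alpha+\w\beta&(\w\alpha+\w^2\beta,\ \w^2\alpha+\w\beta)&\left(\begin{smallmatrix}\w&0\\0&\w^2\end{smallmatrix}\right)\\
\mathrm{IV}&(\w^2,\w,\w)&\w\alpha&\alpha+\w^2\beta&\w\alpha+\w\beta&(\w\beta,\ \w\alpha)&\left(\begin{smallmatrix}\w&1\\1&0\end{smallmatrix}\right)
\end{array}
\]
\end{lemma}

\begin{proof}
The points $y(v)$ parametrise the conic $\det m_y=0$, and Lemma \ref{lem:normal}(c) gives
\begin{equation}\label{eq:factor}
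\sigma N(y(v))=[p_{y(v)},v]\,[q_{y(v)},v].
\end{equation}
Both factors are cubic forms in $v$ with no nontrivial zero over $\FF_4$. They are therefore irreducible, and split over $K$. So the line $y_0=0$ meets the conic in points defined over $K$; that is, $\gamma'y_1^2+y_1y_2+\gamma''y_2^2$ splits over $K$. Thus $\gamma'\gamma''$ has absolute trace zero, and
\[
N_2(\gamma)=1+\sigma+\gamma_1\gamma_2\in\FF_2.
\]
Replacing $M(y)$ by $M(y')$ or by $\overline{M(\bar y)}$ preserves \eqref{eq:target} and the conclusions of Lemma \ref{lem:normal}, and hence also Lemma \ref{lem:key}. These operations send $(\sigma,\gamma_1,\gamma_2)$ to $(\sigma,\w^2\gamma_1,\w\gamma_2)$ and $(\bar\sigma,\bar\gamma_2,\bar\gamma_1)$ respectively. Since $\gamma\neq0$ excludes $(1,0,0)$, we can reach one of the four listed triples.

Multiplying out shows that each row satisfies the identities in Lemma \ref{lem:normal}(b) and (c), and has $\det g=1$. We now show that the triple determines the rest of the row.

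An isometry of $\det$ on the trace-zero matrices fixes $I$, and is determined by its symplectic action modulo $I$. So there are at most $60$ isometries, and they are the conjugations by $\SL(2,4)$. After a change of $f_1,f_2$, we may therefore assume that $m_y$ is as listed.

The two factors in \eqref{eq:factor} are then determined up to order and up to scalars $\rho,\rho^{-1}$. They determine $p_y$ and $q_y$, because $p_{y(v)}$ and $q_{y(v)}$ are linear in $(v_1^2,v_2^2)$. The condition $\det g=1$ forces $\rho=1$. Finally, replacing $(m,p,q,L)$ by $(m^\#,q,p,\bar L^{-1})$ interchanges the factors. It preserves $\Psi_\xi$ and properties (a)--(c) of Lemma \ref{lem:normal}, and these are all that we use from now on.
\end{proof}

\begin{theorem}\label{thm:nonshears}
There is no scattered subspace of order $64$ of non-shears type.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:eigen} to each row. In rows I--III we take $v=(1,0)$, so that $\xi\in\FF_4^2$ and $\e\bar p_\xi=(h,h_2)$. Writing $y(v)$ in the coordinates $(t,\alpha,\beta)$, we find the following.
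\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l|c}
&\e&y(v)&\text{equation \eqref{eq:eigen}}&h_2\\ \hline
\mathrm{I}&1&(\w^2,\w,\w^2)&\w^2(\xi_1^3+\xi_1)+\w(\xi_2^3+\xi_2)=\w&\xi_1\\
\mathrm{II}&1&(0,\w,\w^2)&\w^2(\xi_1^3+\xi_1)+\w(\xi_2^3+\xi_2)=1&\xi_1+\xi_2\\
\mathrm{III}&\w&(1,\w^2,\w^2)&\w^2\xi_1^3+\w(\xi_2^3+\xi_2)=1&\w^2\xi_1+\xi_2
\end{array}
\]
Recall that $h_2\in\FF_2$, and note that $z^3+z\neq1$ for all $z\in\FF_4$.

\medskip\noindent{\it Row I.} As $\xi_1\in\FF_2$, we get $\xi_2^3+\xi_2=1$, which is impossible.

\medskip\noindent{\it Row II.} As $\xi_1+\xi_2\in\FF_2$, neither $\xi_i$ can lie in $\FF_2$. The equation then gives $\xi_2=\w\xi_1$, and so $\xi=(\w,\w^2)$. Hence $(h,h_2)=(\w^2,1)$, $h_1=0$, and
\[
L=Hg^{-1}=\mat{\w^2&\w^2\\1&\w^2}.
\]
For this $\xi$ we have $w=v$, $\bar m_\xi=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $\tr(\bar L\bar m_\xi L)=0$. Write $p+q=(\alpha+\beta)v+c$ with $c$ constant. The brackets in $\Psi_\xi$ add up to $[m(p+q)+p,v]$. So the coefficients of $\alpha\beta$ and $t$ in $\Psi_\xi$ are $\kappa(\xi)+1$ and $\kappa(\xi)+[c,v]+1$. Both vanish, whence $[c,v]=0$ and $J_v(p+q)=0$.

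Now take $\xi=(\w^2,\w)$ instead, for which $w=(\w,1)$ and $\bar m_\xi=J_v$. We differentiate $\Psi_\xi$ in the direction $y(v)$ at the point where $m=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. The derivative of $Q$ is again $0$, and that of $mq+gm^\#p$ is
\[
J_v(p+q)+mq_{y(v)}+gm^\#p_{y(v)}=(\w,0)+(1,1)=(\w^2,1).
\]
Hence the derivative of $\Psi_\xi$ is
\[
[(\w^2,1),w]+\tr(J_v\bar LJ_vL)+\Lambda(\xi,y(v))=1+1+1\neq0,
\]
contradicting Lemma \ref{lem:key}.

\medskip\noindent{\it Row III.} The only solution is $\xi=(0,\w)$, and it gives $h_2=\w\notin\FF_2$.

\medskip\noindent{\it Row IV.} Take $v=(\e,1)$, where $\e^2=\w\e+1$, so that $\e\in\FF_{16}\setminus\FF_4$. Then
\[
y(v)=(\w^2\e+\w^2,\ \e+\w,\ \e+1),\qquad [p_{y(v)},v]=\w\e,\qquad \Lambda(\xi,y(v))=\e\xi_1+\w\e^{-1}\xi_2.
\]
Put $(x_1,x_2)=Hv=(h\e+h_1,\ h_2\e+\bar h)$. Then $\xi=\w\e^{-1}(x_2,x_1)$, and \eqref{eq:eigen} becomes
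\[
x_1^3+\w x_2^3+\w^2x_1+\w\e^2x_2=\e^2.
\]
We expand this in the basis $\e^2,\e$, using $\e^3=\w\e+\w$ and $1=\e^2+\w\e$, to get
\[
(h_1+\w h_2+\w)\bar h+\w h_1=1,\qquad \w h^3+(h_1+\w h_2+\w^2)h+\w^2h_1=0.
\]
The first equation forces $h\neq0$, so $h_1h_2=0$ by \eqref{eq:H}. Its solutions are then $(h,h_1,h_2)=(\w,0,0)$ and $(1,1,0)$. For both of them the left side of the second equation is $\w^2$, a contradiction.
\end{proof}

\section{Conclusion and Remarks}

Lemma \ref{lem:scat} and Theorems \ref{thm:shears} and \ref{thm:nonshears}, applied to the pair $(1,j)$, give the main result of \cite{AS}.

\begin{theorem}[Allen--Sheekey]
The Generalised Twisted Field plane of order $64$ has no translation hyperoval.
\end{theorem}

\begin{remark}
The proof also gives the two consequences noted in \cite{AS}. The spread $\D$ has no scattered subspace of dimension $6$ over $\FF_2$. The code $\{T_y:y\in K\}\subset M_6(\FF_2)$ has covering radius at most $4$, since a map at rank distance at least $5$ from every $T_y$ would have a scattered graph.
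\end{remark}

\begin{remark}
The Desarguesian plane of order $64$, which does have translation hyperovals, corresponds to $\nu=0$. The argument breaks down for it in two places. The map $Y_y$ in the proof of Theorem \ref{thm:shears} is zero. Also the square term in \eqref{eq:adj} disappears, so that $\gamma=0$ and $(\sigma,\gamma_1,\gamma_2)$ is the triple $(1,0,0)$ excluded in Lemma \ref{lem:four}.
\end{remark}

\end{document}
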